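\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fra}{\mathfrak a}
\newcommand{\frb}{\mathfrak b}
\newcommand{\frg}{\mathfrak g}
\newcommand{\frh}{\mathfrak h}
\newcommand{\frm}{\mathfrak m}
\newcommand{\frn}{\mathfrak n}
\newcommand{\frz}{\mathfrak z}
\newcommand{\heis}{\mathfrak{heis}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{\bf Hypo-contact solvable Lie algebras\\ and their nilradicals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of de Andr\'es, Fern\'andez, Fino
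and Ugarte that exactly five solvable Lie algebras of dimension $5$
carry a \emph{hypo-contact} structure. We reduce the hypo-contact
equations to a positivity condition and one bracket relation involving
the trace of the adjoint representation. Comparing eigenvalues then
shows that such a Lie algebra is determined by its nilradical.
\end{abstract}

\section{Introduction}

\emph{Hypo structures}, defined by Conti and Salamon \cite{ConS},
describe the geometry that a $6$-manifold with holonomy in $SU(3)$
induces on an oriented hypersurface. They are the $SU(2)$-structures
$(\eta,\omega_1,\omega_2,\omega_3)$ in dimension $5$ for which
$\omega_3$, $\eta\wedge\omega_1$ and $\eta\wedge\omega_2$ are closed.
The structure is called \emph{hypo-contact} when
\begin{equation}\label{hc}
d\eta=-2\omega_3,\qquad d(\eta\wedge\omega_1)=d(\eta\wedge\omega_2)=0.
\end{equation}

In \cite{AFFU}, de Andr\'es, Fern\'andez, Fino and Ugarte found all the
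solvable Lie algebras on which \eqref{hc} has a solution. Our aim is a
simpler proof of their result, \cite[Theorem 1.1]{AFFU}.

\begin{theorem}\label{main}
Up to isomorphism, the real solvable Lie algebras of dimension $5$ that
carry a hypo-contact structure are exactly
$$
\begin{array}{rl}
\frh_1\colon& [X_1,X_4]=[X_2,X_3]=X_5;\\[4pt]
\frh_2\colon& [X_2,X_3]=X_1,\ [X_1,X_5]=2X_1,\ [X_2,X_5]=X_2,\\
            & [X_3,X_5]=X_3,\ [X_4,X_5]=-3X_4;\\[4pt]
\frh_3\colon& [X_2,X_3]=X_1,\ [X_1,X_4]=2X_1,\ [X_2,X_4]=X_2,\\
            & [X_3,X_4]=X_3,\ [X_2,X_5]=-X_3,\ [X_3,X_5]=X_2;\\[4pt]
\frh_4\colon& [X_1,X_4]=X_1,\ [X_2,X_5]=X_2,\ [X_3,X_4]=[X_3,X_5]=-X_3;\\[4pt]
\frh_5\colon& [X_2,X_4]=X_1,\ [X_3,X_4]=X_2,\ [X_1,X_5]=X_1,\\
            & [X_3,X_5]=-X_3,\ [X_4,X_5]=X_4.
\end{array}
$$
\end{theorem}

The proof in \cite{AFFU} solves the Jacobi identity as a polynomial
system in thirteen structure constants, discards the non-solvable
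solutions, and identifies the six remaining families by explicit
changes of basis. It also produces normal forms for the structures,
which are used there to construct metrics with special holonomy; we do
not treat those further results. Later, Conti, Fern\'andez and
Santisteban \cite{CFS} determined the solvable Lie algebras with a hypo
structure by applying obstructions to Mubarakzyanov's list \cite{M}.
For the hypo-contact case they refer to \cite{AFFU}, and we know of no
other proof of Theorem~\ref{main}.

In Section~\ref{planes} we show that a hypo-contact structure exists on
$\frg$ precisely when $\frg\otimes\C$ contains a complex plane with
definite Levi form on which
$$
[Z,W]=(\tr\ad Z)\,W-(\tr\ad W)\,Z.
$$
In Section~\ref{solvable} we deduce that, for solvable $\frg$, five
nilradicals can occur and each of them determines $\frg$. Besides
linear algebra, the argument uses only the theorems of Lie and Engel
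and the list of the three non-abelian nilpotent Lie algebras of
dimension at most $4$. There is no polynomial system to solve, and no
classification in dimension $5$ is needed.

Several of the ideas have precedents. The plane above is a strictly
pseudoconvex CR structure. Contact forms normalized by a closed section
of the CR canonical bundle were studied by Lee \cite{L}, and Donaldson
and Lehmann \cite{DL} relate pseudoconvexity, closed $3$-forms and
$SU(2)$-structures in dimension $5$. For complex structures on Lie
algebras, a trace criterion for the existence of a closed $(n,0)$-form
appears in \cite{AT}, and the form $\tr\ad$ also enters one of the
obstructions of \cite{CFS}. Sorting solvable Lie algebras by their
nilradicals is classical \cite{M}. Finally, our treatment of an abelian
nilradical is an algebraic counterpart of the passage from
$3$-dimensional abelian ideals to tube hypersurfaces in \cite{KL,DMT}.

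\section{Hypo-contact structures and complex planes}\label{planes}

In this section we express \eqref{hc} in terms of brackets on an
arbitrary real Lie algebra $\frg$ of dimension $5$. Forms and brackets
are extended complex multilinearly to $\frg_\C=\frg\otimes\C$, and
$d\alpha(X,Y)=-\alpha([X,Y])$ for $\alpha\in\frg^*$. We put
$$
\tau(X)=\tr\ad X.
$$
This is a closed real $1$-form.

An $SU(2)$-structure on $\frg$ is a quadruplet of forms that can be
written as
\begin{equation}\label{frame}
\eta=e^5,\quad \omega_1=e^{12}+e^{34},\quad
\omega_2=e^{13}+e^{42},\quad \omega_3=e^{14}+e^{23},
\end{equation}
where $e^1,\dots,e^5$ is dual to a basis $e_1,\dots,e_5$ of $\frg$ and
$e^{jk}=e^j\wedge e^k$ (see \cite[Proposition 1 and Corollary 3]{ConS}).

\begin{proposition}\label{criterion}
There is a hypo-contact structure on $\frg$ if and only if there are a
form $\eta\in\frg^*$ and a $2$-dimensional complex subspace
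$\frm\subset\frg_\C$, with $\eta(\frm)=0$, such that
\begin{gather}
\eta([\re U,\im U])>0\quad\text{for all nonzero }U\in\frm,\label{pos}\\
[Z,W]=\tau(Z)W-\tau(W)Z\quad\text{for all }Z,W\in\frm.\label{trace}
\end{gather}
Any such pair $(\eta,\frm)$ comes from a hypo-contact structure
\eqref{frame}, with $\frm=\langle e_1+ie_4,\,e_2+ie_3\rangle$. In
particular, $\frm\oplus\overline\frm=(\ker\eta)_\C$.
\end{proposition}

\begin{proof}
Given any $SU(2)$-structure \eqref{frame}, let $\frm$ be spanned by
$Z=e_1+ie_4$ and $W=e_2+ie_3$. The $3$-form
$$
\Psi=\eta\wedge(\omega_1+i\omega_2)=e^5\wedge(e^1+ie^4)\wedge(e^2+ie^3)
$$
is annihilated by the contractions $\iota_Z$ and $\iota_W$, so
$\Psi=\iota_Z\iota_W\nu$ for a nonzero complex $5$-form $\nu$. Since
$d\iota_X\nu=\mathcal L_X\nu=-\tau(X)\nu$, Cartan's formula gives
$$
d\Psi=\mathcal L_Z\iota_W\nu-\iota_Z\,d\iota_W\nu
     =\iota_{[Z,W]-\tau(Z)W+\tau(W)Z}\,\nu .
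$$
Thus $\eta\wedge\omega_1$ and $\eta\wedge\omega_2$ are both closed
exactly when \eqref{trace} holds. If $d\eta=-2\omega_3$, then
$\eta([\re U,\im U])=2(|a|^2+|b|^2)$ for $U=aZ+bW$, which gives
\eqref{pos}.

Conversely, let $(\eta,\frm)$ be as in the statement. The Levi form
$$
L(U,U')=\tfrac i2\,\eta([U,\overline{U'}])
$$
is Hermitian on $\frm$, and $L(U,U)=\eta([\re U,\im U])$. By
\eqref{pos}, there is an $L$-orthogonal basis $Z=e_1+ie_4$,
$W=e_2+ie_3$ of $\frm$, with $e_j\in\ker\eta$, such that
$\eta([e_1,e_4])=\eta([e_2,e_3])=2$. We have $\eta([Z,\overline W])=0$
by orthogonality and $\eta([Z,W])=0$ by \eqref{trace}. So $\eta$
vanishes on the other four brackets among $e_1,\dots,e_4$. These
vectors therefore form a basis of $\ker\eta$, on which $d\eta$ is
nondegenerate. As $\dim\frg$ is odd, the kernel of $d\eta$ is a line
transverse to $\ker\eta$. Take $e_5$ on this line with $\eta(e_5)=1$.
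Then \eqref{frame} satisfies $d\eta=-2\omega_3$, and it is hypo-contact
by the first paragraph.
\end{proof}

\begin{corollary}\label{closed}
For $(\eta,\frm)$ as above, no nonzero closed form in $\frg^*$ vanishes
on $\frm$.
\end{corollary}

\begin{proof}
A real form vanishing on $\frm$ also vanishes on $\overline\frm$, so it
is a multiple of $\eta$, and $d\eta\neq0$.
\end{proof}

\section{Solvable hypo-contact Lie algebras}\label{solvable}

We now prove Theorem~\ref{main}, taking the possible nilradicals in
turn. Up to the end of Proposition~\ref{abelian}, $\frg$ is a solvable
Lie algebra with a hypo-contact structure \eqref{frame}, and $\frm$ is
the plane of Proposition~\ref{criterion}.

By the theorems of Lie and Engel, the nilradical $\frn$ of $\frg$
contains $[\frg,\frg]$ and consists of all $X$ with $\ad X$ nilpotent.
In particular $\tau(\frn)=0$. The quotient $\frg/\frn$ acts on
$V=\frn/[\frn,\frn]$ by commuting operators, which can be put
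simultaneously in triangular form on $V_\C$. The diagonal entries
$\lambda_1,\dots,\lambda_k\in(\frg/\frn)^*_\C$, where $k=\dim V$, are
called the \emph{weights}. Complex conjugation permutes them. The
following fact is standard.

\begin{lemma}\label{weights}
The weights span $(\frg/\frn)^*_\C$. Consequently $\dim\frn\ge3$.
\end{lemma}

\begin{proof}
The common kernel of the weights is invariant under conjugation. If it
were nonzero, some real $X\notin\frn$ would act nilpotently on $V$. The
derivation $\ad X$ would then be nilpotent on each successive quotient
of the lower central series of $\frn$, hence on $\frn$, and hence on
$\frg$. This contradicts $X\notin\frn$. So the weights span, and
$5-\dim\frn\le k\le\dim\frn$.
\end{proof}

The non-abelian nilpotent real Lie algebras of dimension at most $4$
are the $3$-dimensional Heisenberg algebra $\heis$, the sum
$\heis\oplus\R$, and the filiform algebra
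$$
\mathfrak f\colon\quad [Y_2,Y_4]=Y_1,\quad [Y_3,Y_4]=Y_2
$$
(see for instance \cite{G}).

We begin with the nilpotent case. The argument is a version of the
known fact that a nilpotent K\"ahler Lie algebra is abelian; compare
the Sasakian case in \cite{AFV}.

\begin{proposition}\label{five}
If $\dim\frn=5$, then $\frg\cong\frh_1$.
\end{proposition}

\begin{proof}
Here $\tau=0$, so $\frm$ is abelian. The center $\frz$ of $\frg$ is
nonzero and lies in the kernel of $d\eta$, so $\frz=\R e_5$.

Suppose that $\frg/\frz$ is not abelian. The last nonzero term of its
lower central series provides $P\in[\frg,\frg]+\frz$ with
$P\notin\frz$ and $[P,\frg]\subset\frz$. Subtracting a multiple of
$e_5$, we may assume $\eta(P)=0$, and then $P+iQ\in\frm$ for some
$Q\in\frg$. Since $\frm$ is abelian,
$[Q,\frm]=[P,\frm]\subset\frz_\C$. As $Q$ is real and
$\frg_\C=\frm+\overline\frm+\frz_\C$, we get $[Q,\frg]\subset\frz$. By
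the Jacobi identity, $Q$ commutes with $[\frg,\frg]$. Thus $[P,Q]=0$,
contrary to \eqref{pos}.

Hence $[X,Y]=\eta([X,Y])e_5=2\omega_3(X,Y)e_5$ for all $X,Y$, and the
basis $e_1,\dots,e_4,2e_5$ has the brackets of $\frh_1$.
\end{proof}

\begin{proposition}\label{four}
If $\dim\frn=4$, then $\frg\cong\frh_2$ or $\frg\cong\frh_5$.
\end{proposition}

\begin{proof}
Choose $A\in\frg\setminus\frn$. The derivation $D=\ad A|_\frn$ is not
nilpotent; put $t=\tr D=\tau(A)$. By Corollary~\ref{closed}, applied to
a form with kernel $\frn$, the plane $\frm$ has a basis with
$Z\in A+\frn_\C$ and $W=P+iQ$, where $P,Q\in\frn$. Equation
\eqref{trace} reads $[Z,W]=tW$. Since $t$ is real,
\begin{equation}\label{eigen}
DP\equiv tP,\qquad DQ\equiv tQ\pmod{[\frn,\frn]}.
\end{equation}
Moreover $[P,Q]\ne0$ by \eqref{pos}, so $\frn$ is not abelian.

\medskip\noindent{\bf Case 1:} $\frn\cong\heis\oplus\R$. Let $\frz$ be
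the center of $\frn$. Then $P,Q$ give a basis of $\frn/\frz$, and
$[\frn,\frn]=\R[P,Q]\subset\frz$. By \eqref{eigen}, $D$ acts as $t$ on
$\frn/\frz$ and as $2t$ on $[\frn,\frn]$. Its trace is $t$, so it acts
as $-3t$ on the line $\frz/[\frn,\frn]$. As $D$ is not nilpotent,
$t\neq0$, and we rescale $A$ to have $t=1$.

Now $D-1$ maps $\frn$ into $\frz$ and is invertible on $\frz$, so
$\frn=\ker(D-1)\oplus\frz$. Take a basis $X_2,X_3$ of $\ker(D-1)$ and
an eigenvector $X_4\in\frz$ with eigenvalue $-3$. With $X_1=[X_2,X_3]$
and $X_5=-A$ we obtain $\frh_2$.

\medskip\noindent{\bf Case 2:} $\frn\cong\mathfrak f$. The derivation
$D$ preserves the center $\langle Y_1\rangle$, the derived algebra
$\langle Y_1,Y_2\rangle$, and the centralizer
$\fra=\langle Y_1,Y_2,Y_3\rangle$ of the latter. So it is triangular,
and the Leibniz rule shows that its diagonal has the form
$(q+2p,\,q+p,\,q,\,p)$. Since $\fra$ is abelian, it cannot contain both
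$P$ and $Q$, and \eqref{eigen} gives $p=t$. From $\tr D=3q+4p=t$ we get
$q=-t$. Again $t\ne0$, and after rescaling $A$ the diagonal is
$(1,0,-1,1)$.

The first three diagonal entries are distinct, and so are the last
three. We can therefore choose $X_3\in Y_3+\langle Y_1,Y_2\rangle$ and
$X_4\in Y_4+\fra$ with $DX_3=-X_3$ and $DX_4=X_4+cY_1$ for some
$c\in\R$. Put $X_2=[X_3,X_4]$ and $X_1=[X_2,X_4]=Y_1$. Then
$X_1,X_2,X_3$ is a basis of $\fra$, with $DX_2=0$ and $DX_1=X_1$. With
$X_5=cX_2-A$ we obtain $\frh_5$.
\end{proof}

\begin{proposition}\label{heisenberg}
If $\frn\cong\heis$, then $\frg\cong\frh_3$.
\end{proposition}

\begin{proof}
By Lemma~\ref{weights}, the two weights are linearly independent. Their
sum gives the action of $\frg$ on $[\frn,\frn]$, so
$\tau=2(\lambda_1+\lambda_2)\neq0$. By Corollary~\ref{closed}, $\frm$
has a basis with $\tau(Z)=1$ and $\tau(W)=0$. Then $W=[Z,W]\in\frn_\C$.
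Since $\re W$ and $\im W$ do not commute, the class $w$ of $W$ and its
conjugate $\overline w$ form a basis of $V_\C$.

On $V_\C$ the element $Z$ fixes $w$ and has trace $\frac12$, so its
other eigenvalue is $-\frac12$. Thus $\C w$ is a full eigenspace of
$Z$, and is preserved by all the commuting operators coming from
$\frg$. The weights are therefore $\lambda$ on $w$ and
$\overline\lambda$ on $\overline w$, for some $\lambda$. Their
independence means that $\lambda\colon\frg/\frn\to\C$ is a real linear
isomorphism.

Choose $A\in\frg$ with $\lambda(A)=1$. Then $\ad A$ acts as the scalars
$0,1,2$ on $\frg/\frn$, $V$, $[\frn,\frn]$, respectively. So $\frg$ is
the sum of its eigenspaces $\frg_0\oplus\frg_1\oplus\frg_2$, with
$\frn=\frg_1\oplus\frg_2$. The subalgebra $\frg_0$ preserves
$\frg_1\cong V$, and it is abelian because $\frg_0\cap\frn=0$. Take
$X_2,X_3\in\frg_1$ such that $X_2+iX_3$ represents $w$, and
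$X_5\in\frg_0$ with $\lambda(X_5)=-i$. With $X_1=[X_2,X_3]$ and
$X_4=-A$ we obtain $\frh_3$.
\end{proof}

\begin{proposition}\label{abelian}
If $\frn\cong\R^3$, then $\frg\cong\frh_4$.
\end{proposition}

\begin{proof}
By \eqref{pos}, $\frm\cap\frn_\C=0$, so $\frg_\C=\frm\oplus\frn_\C$ and
$[\frm,\frm]\subset\frm\cap\frn_\C=0$. Then \eqref{trace} gives
$\tau(\frm)=0$, whence $\lambda_1+\lambda_2+\lambda_3=\tau=0$. By
Lemma~\ref{weights}, this is the only linear relation among the
weights, up to a factor. In particular they are nonzero and distinct.
Choose $A\in\frg$ on which no weight vanishes. Then $\ad A$ is
invertible on $\frn$, so the subalgebra $\frb=\ker\ad A$ is a
complement of $\frn$, and hence abelian.

We claim that the weights are real. For each $B\in\frb$ there are
unique $f(B),g(B)\in\frn$ with $B+f(B)+ig(B)\in\frm$. Taking imaginary
parts in $[\frm,\frm]=0$ gives $[A,g(B)]=[B,g(A)]$. Write $g(A)=[A,v]$
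with $v\in\frn$. As $\ad A$ commutes with $\ad B$ and is invertible on
$\frn$, it follows that $g(B)=[B,v]$. Now $\eta(\frm)=0$ and
\eqref{pos} give
$$
\eta([B,v])=0,\qquad \eta([B,[B,v]])>0\qquad(0\ne B\in\frb).
$$
Split $v=v_1+v_2+v_3$ along the weight spaces of $\frn_\C$. The first
condition says that $\sum_j\eta(v_j)\lambda_j=0$, so the three numbers
$\eta(v_j)$ have a common value $c$. The second becomes
$$
c\,\bigl(\lambda_1(B)^2+\lambda_2(B)^2+\lambda_3(B)^2\bigr)>0
\qquad(0\ne B\in\frb).
$$
If the weights were not all real, they would be $x+iy$, $x-iy$, $-2x$
for a basis $x,y$ of $\frb^*$. The sum of their squares, $6x^2-2y^2$,
would then vanish at some $B\ne0$. This proves the claim.

Let $X_1,X_2,X_3\in\frn$ be eigenvectors for
$\lambda_1,\lambda_2,\lambda_3$, and let $X_4,X_5$ be the basis of
$\frb$ dual to $-\lambda_1,-\lambda_2$. We obtain $\frh_4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
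By Lemma~\ref{weights}, Propositions~\ref{five}--\ref{abelian} cover
every solvable Lie algebra with a hypo-contact structure.

Conversely, each $\frh_j$ is solvable, and we apply
Proposition~\ref{criterion} to the following forms $\eta$ and planes
$\frm=\langle Z,W\rangle$. Here $x^1,\dots,x^5$ is the basis dual to
$X_1,\dots,X_5$.
{\small
$$
\begin{array}{c|c|c|c}
 &\eta&Z&W\\ \hline
\frh_1&x^5&X_1+iX_4&X_2+iX_3\\
\frh_2&x^1+x^4&-X_5+i(X_1-X_4)&X_2+iX_3\\
\frh_3&x^1-x^5&-X_4+3i(X_1+X_5)&X_2+iX_3\\
\frh_4&x^1+x^2+x^3&X_5-X_4+i(X_1-X_2)&-X_4-X_5+i(X_1+X_2-2X_3)\\
\frh_5&x^1+x^3&-X_5+i(X_1-X_3)&-X_4+iX_2
\end{array}
$$}%
In every row $\eta(Z)=\eta(W)=0$. The defining brackets give
{\small
$$
\begin{array}{c|c|c|c|c|c}
 &\tau&[Z,W]&[Z,\overline W]&[\re Z,\im Z]&[\re W,\im W]\\ \hline
\frh_1&0&0&0&X_5&X_5\\
\frh_2&-x^5&W&\overline W&2X_1+3X_4&X_1\\
\frh_3&-4x^4&4W&-2\overline W&6X_1&X_1\\
\frh_4&0&0&-2i(X_1-X_2)&X_1+X_2&X_1+X_2+4X_3\\
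\frh_5&-x^5&W&W&X_1+X_3&X_1
\end{array}
$$}%
The columns for $\tau$ and $[Z,W]$ verify \eqref{trace}. The form
$\eta$ vanishes on $[Z,\overline W]$ and is positive on the last two
columns. So the Levi form is diagonal in the basis $Z,W$, with positive
entries, and \eqref{pos} holds.
\end{proof}

\begin{remark}
The nilradicals of $\frh_1,\dots,\frh_5$ are $\frh_1$,
$\heis\oplus\R$, $\heis$, $\R^3$ and $\mathfrak f$, respectively. Hence
no two of the five Lie algebras are isomorphic.
\end{remark}

\end{document}
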